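# Wyner–Ziv coding over broadcast channels without random coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the coding theorem of Nayak, Tuncel and Gündüz for broadcasting a source to receivers with side information, when the encoder knows the channel state. We take a best code and overwrite part of it with a single word. This cannot improve the code. Summing the resulting inequalities shows that the code already achieves the claimed performance. No random codebook, binning, covering lemma, packing lemma or Poisson process is used. The same argument proves their layered coding theorem.

## 1. The theorem, previous proofs, and what is new

Alphabets are finite, except in Section 5, and logarithms are to base 2. With sequences as arguments, $p(\cdot|\cdot)$ denotes a product of single-letter conditional laws. Conditional laws given null events are fixed arbitrarily.

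The source $(X^n,Y_1^n,\dots,Y_K^n)$ is i.i.d. A memoryless channel $p(v_1,\dots,v_K|u,s)$ is used $m=\kappa n$ times, where $\kappa>0$ is rational. The encoder sees $X^n$ and the state $S^m$, and sends $U^m$. Receiver $k$ sees $(Y_k^n,V_k^m)$ and outputs $\hat X_k^n$. The distortion $d_k$ of a block is the average over its letters.

As in [1], the state need not be i.i.d. It is only assumed to lie in
$$\mathcal T_\eta^m=\{s^m:\ |N(s|s^m)/m-p(s)|\le \eta\, p(s)\ \text{for all } s\},$$
where $N(s|s^m)$ counts the occurrences of $s$.

**Theorem 1** ([1, Theorem 1 and Corollary 2]). *Let $(Y_1,\dots,Y_K)-X-Z$ and $T-(U,S)-(V_1,\dots,V_K)$ be Markov chains, and let $g_k$ be reconstruction functions. Suppose that for every $k$,*
$$I(X;Z|Y_k)<\kappa\,[I(T;V_k)-I(T;S)],\qquad \mathbb E\,d_k(X,g_k(Z,Y_k))\le D_k. \tag{1}$$
*Then there is $\eta>0$ such that the following holds for every $\varepsilon>0$ and all large $n$ with $\kappa n$ an integer. For every random state $S^m\in\mathcal T^m_\eta$, possibly dependent on the source, there is a deterministic code with*
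$$\mathbb E\,d_k(X^n,\hat X_k^n)\le D_k+\varepsilon\quad\text{for all }k.$$
*Moreover, all receivers recover the encoder's auxiliary words $(Z^n,T^m)$ with probability $1-O(1/n)$, uniformly in the law of the state.*

### Previous proofs

The proof in [1] extends Tuncel's lossless scheme [2]. It uses a random source codebook, a random channel codebook divided into bins, three typicality tolerances and four kinds of error event. Its covering, packing and Markov-lemma estimates are left to standard arguments. More general typicality frameworks appear in [3,4]. They also treat the dependence between the encoder's choice and the unchosen codewords, which needs a separate argument.

The simplest existing method I know is the Poisson matching lemma of Li and Anantharam [5]. Its finite-alphabet form appears in [6,7], and [8] applies a variant to a related broadcast problem with side information. Theorem 1 follows from it by a direct substitution, so I take it as the benchmark.

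In its shortest form, that proof gives every word $w$ an independent exponential variable $E_w$. The encoder minimizes $E_w/p(w)$ and each decoder minimizes $E_w/q(w)$, for suitable laws $p$ and $q$ depending on their observations. One then has four things to do:

1. Show that the encoder's minimizer has law $p$.
2. Compute and bound the probability that the same word wins both races.
3. Show that this bound survives conditioning on the decoder's observation, which itself depends on the $E_w$.
4. Fix a good realization of the $E_w$.

The law of large numbers finishes the proof.

### What is new

The contribution is the proof of the lemma in Section 2. It replaces the random construction and all four steps by one comparison between two deterministic codes. The comparison uses only a union bound over receivers and the identity $\int_0^\infty\mathbf 1\{x\ge\theta\}\,d\theta=x$ for $x\ge0$. What remains, in Section 3, is the same routine substitution that the benchmark needs. Sections 2 and 3 together are the entire proof of Theorem 1.

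The inequality in the lemma is not new: [5] implies a slightly sharper one. I also take from [5] the ideas of treating the source and channel auxiliaries as one word and of using a single likelihood ratio.

The argument has other ancestors. Extremal and greedy proofs for ordinary channel coding are due to Feinstein [9] and to Barman and Fawzi [10]. Assigning a label wherever its weight exceeds a threshold is the rounding step of Kleinberg and Tardos [11]. Summing optimality conditions over labels is how Boykov, Veksler and Zabih [12] analyze expansion moves, and Kumar [13] connects those two techniques. I have not found this argument used for coding with side information.

## 2. Overwriting a best code

Consider the following experiment on finite sets.

- The encoder observes a random variable $A$.
- A word $W$ is chosen.
- All other variables, including the receivers' observations $B_1,\dots,B_K$, are drawn from a fixed conditional law given $(A,W)$.

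Write $\mathbb P$ for the *ideal* law, under which $W$ is drawn from a given kernel $p(w|a)$. Write $\mathbb P_f$ for the law under which $W=f(A)$.

**Lemma.** *Let $q_k(w|b)$ be conditional probability mass functions, and let $\lambda>0$. Let $G$ be a set of outcomes on which*
$$q_k(W|B_k)\ge\lambda\,p(W|A)\quad\text{for all }k.$$
*Then there are functions $f,\psi_1,\dots,\psi_K$ such that*
$$\mathbb P_f\big(G\text{ occurs and }\psi_k(B_k)=W\text{ for all }k\big)\ \ge\ \mathbb P(G)-K/\lambda .$$

*Proof.* Call the event on the left *success*. Among the finitely many codes $(f,\psi_1,\dots,\psi_K)$, take one with the largest probability of success. Let $\sigma(a)$ be its probability of success given $A=a$. Let $\gamma(a,w)$ be the probability of $G$ given $(A,W)=(a,w)$.

Fix a word $w$ and a number $\theta>0$. Overwrite the code as follows, keeping all its other values:
$$f(a):=w\ \text{ if }p(w|a)\ge\theta,\qquad\qquad \psi_k(b):=w\ \text{ if }q_k(w|b)\ge\lambda\theta .$$

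At an overwritten $a$, the new code succeeds with probability $\gamma(a,w)$. Indeed, on $G$ we have $q_k(w|B_k)\ge\lambda p(w|a)\ge\lambda\theta$, so every receiver outputs $w$.

At any other $a$, the experiment is unchanged. A former success is lost only if some $\psi_k$ was overwritten at $B_k$.

The new code is no better than the old one. Hence, with $f$ denoting the old encoder,
$$\mathbb E\Big[\mathbf 1\{p(w|A)\ge\theta\}\big(\gamma(A,w)-\sigma(A)\big)\Big]\ \le\ \sum_k\mathbb P_f\big(q_k(w|B_k)\ge\lambda\theta\big). \tag{2}$$
Integrating over $\theta>0$ gives
$$\mathbb E\Big[p(w|A)\big(\gamma(A,w)-\sigma(A)\big)\Big]\ \le\ \frac1\lambda\sum_k\mathbb E_f\, q_k(w|B_k).$$
Summing over $w$ gives $\mathbb P(G)-\mathbb E\,\sigma(A)\le K/\lambda$. ∎

## 3. Proof of Theorem 1

Take $A=(X^n,S^m)$, $W=(Z^n,T^m)$ and $B_k=(Y_k^n,V_k^m)$, with
$$p(w|a)=p(z^n|x^n)\,p(t^m|s^m),\qquad q_k(w|b)=p(z^n|y_k^n)\,p(t^m|v_k^m).$$
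Given $(A,W)$, draw the side information from its law given $A$, draw $U^m$ from $p(u^m|t^m,s^m)$, and apply the channel. Then
$$\log\frac{q_k(W|B_k)}{p(W|A)}=\sum_{i=1}^n\log\frac{p(Z_i|Y_{ki})}{p(Z_i|X_i)}+\sum_{j=1}^m\log\frac{p(T_j|V_{kj})}{p(T_j|S_j)}. \tag{3}$$

Under the ideal law, all terms in (3) are almost surely bounded in absolute value by a constant $L$ that depends only on the single-letter laws.

- The terms of the first sum are i.i.d. with mean $H(Z|X)-H(Z|Y_k)=-I(X;Z|Y_k)$.
- Given $S^m=s^m\in\mathcal T_\eta^m$, the terms of the second sum are independent, and the mean of the $j$th depends only on $s_j$. By typicality, the average of these means is within $\eta L$ of $H(T|S)-H(T|V_k)=I(T;V_k)-I(T;S)$.

Choose $\delta>0$ so that each strict inequality in (1) has slack at least $3\delta$. Choose $\eta>0$ with $\kappa\eta L\le\delta$. Let $G$ be the event that, for all $k$,
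$$q_k(W|B_k)\ge2^{n\delta}p(W|A)\qquad\text{and}\qquad d_k\big(X^n,g_k(Z^n,Y_k^n)\big)\le D_k+\varepsilon/2,$$
where $g_k$ acts letter by letter. Chebyshev's inequality, applied to the two sums and to the distortions, gives $\mathbb P(G)=1-O(1/n)$, uniformly in the law of the state.

The lemma with $\lambda=2^{n\delta}$ now gives a code that succeeds with probability $1-O(1/n)$. Receiver $k$ applies $g_k$ to its estimate of $Z^n$ and to $Y_k^n$. The encoder still uses private randomness to draw $U^m$. Fix that randomness at a value for which the probability of success is at least its average. The resulting code is deterministic, and its expected distortions are at most $D_k+\varepsilon/2+O(1/n)$. ∎

**Remarks.** Taking $S$ constant and $T=U$ gives the common description scheme [1, Corollary 1].

As in the random-coding proof of [1], the deterministic code may depend on the law of the state. Our bound is uniform in that law. The minimax theorem therefore also gives a single random code that meets the bound for every fixed $s^m\in\mathcal T^m_\eta$.

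## 4. The layered theorem

The second coding theorem of [1], whose proof is sketched there, concerns a channel without state and two receivers $c$ and $r$. Both decode a common layer, and $r$ also decodes a refinement. We state it with its source and channel conditions combined.

**Theorem 2** ([1, Section IV-A and Theorem 2]). *Let $(Y_c,Y_r)-X-Z_r-Z_c$ and $(T,U_r)-U-(V_c,V_r)$ be Markov chains. Suppose that*
$$I(X;Z_c|Y_k)\le\kappa\,[I(T;V_k)-I(T;U_r)]\qquad(k=c,r), \tag{4}$$
$$I(X;Z_r|Z_c,Y_r)\le\kappa\, I(U_r;T,V_r). \tag{5}$$
*Then the distortions $D_k=\mathbb E\,d_k(X,g_k(Z_k,Y_k))$, $k=c,r$, are achievable at rate $\kappa$.*

The formulation in [1] has a further variable $U_c$, with $T-(U_r,U_c)-(V_c,V_r)$ and $(U_r,U_c)-U-(V_c,V_r)$. To reduce it to ours, use the joint law $p(t,u_r,u_c)\,p(u|u_r,u_c)\,p(v_c,v_r|u)$. This satisfies our Markov condition and leaves (4) and (5) unchanged.

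*Proof.* First suppose that the inequalities are strict. Choose $R_k$ strictly between the two sides of (4), and put $M_k=\lceil2^{nR_k}\rceil$.

**The ideal experiment.** The encoder makes three successive draws.

1. Given $A_1=X^n$, it draws $W_1=(Z_c^n,J_c,J_r)$. Here $Z_c^n\sim p(z_c^n|x^n)$, and the $J_k$ are independent and uniform on $\{1,\dots,M_k\}$.
2. Given $A_2=(X^n,Z_c^n)$, it draws $W_2=(Z_r^n,U_r^m)\sim p(z_r^n|x^n,z_c^n)\,p(u_r^m)$.
3. Given $A_3=(Z_c^n,U_r^m)$, it draws $W_3=(\tilde Z^n,T^m)$. Here $\tilde Z^n=Z_c^n$ and $T^m\sim p(t^m|u_r^m)$.

It then sends $U^m\sim p(u^m|t^m,u_r^m)$. Define
$$\rho_{1k}=\frac{M_k\,p(Z_c^n|Y_k^n)}{p(Z_c^n|X^n)},\qquad
\rho_2=\frac{p(Z_r^n|Z_c^n,Y_r^n)\,p(U_r^m|T^m,V_r^m)}{p(Z_r^n|X^n,Z_c^n)\,p(U_r^m)},\qquad
\rho_{3k}=\frac{p(T^m|V_k^m)}{M_k\,p(T^m|U_r^m)}.$$
By the law of large numbers, their logarithms divided by $n$ converge in probability to
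$$R_k-I(X;Z_c|Y_k),\qquad \kappa I(U_r;T,V_r)-I(X;Z_r|Z_c,Y_r),\qquad \kappa[I(T;V_k)-I(T;U_r)]-R_k,$$
respectively. All these limits exceed some $\delta>0$.

Let $G_0$ be the event that all five ratios are defined and at least $\lambda=2^{n\delta}$, that $\tilde Z^n=Z_c^n$, and that $d_k(X^n,g_k(Z_k^n,Y_k^n))\le D_k+\varepsilon/2$ for both $k$. Then $\mathbb P(G_0)\to1$.

**Replacing the draws by functions.** Each $W_i$ depends on earlier variables only through $A_i$. The lemma therefore applies to it, with the other two draws regarded as part of the fixed experiment. For $i=1,2,3$ in turn, apply the lemma to $(A_i,W_i)$ and the event $G_{i-1}$. Replace the $i$th draw by the resulting function, and let $G_i\subseteq G_{i-1}$ be the success event. The observations and kernels are as follows.

1. Decoder $k$ observes $(Y_k^n,J_k)$. Its kernel draws $Z_c^n$ from $p(z_c^n|y_k^n)$, copies $J_k$, and draws the other index uniformly. The ratio $q_k/p$ equals $\rho_{1k}$.

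2. A single decoder observes $(Y_r^n,V_r^m,Z_c^n,T^m)$. Its kernel is $p(z_r^n|z_c^n,y_r^n)\,p(u_r^m|t^m,v_r^m)$. The ratio equals $\rho_2$.

3. Decoder $k$ observes $(Y_k^n,V_k^m)$. Its kernel guesses $J_k$ uniformly, runs the decoder from step 1, and takes the first component of the output as $\tilde Z^n$. It independently draws $T^m$ from $p(t^m|v_k^m)$. On $G_2\subseteq G_1$ the correct guess yields $Z_c^n$, so the ratio is at least $\rho_{3k}$.

In the final experiment, $G_3$ has probability at least $\mathbb P(G_0)-5/\lambda\to1$. On $G_3$, both receivers recover $(Z_c^n,T^m)$ with the decoders from step 3. Receiver $r$ then recovers $Z_r^n$ with the decoder from step 2. Fixing the encoder's private randomness, as in Section 3, completes the strict case.

**Equality in (4) or (5).** Suppose first that both channels have positive capacity. Fix a small $\alpha>0$. Code only a fraction $1-2\alpha$ of the source letters, which costs $O(\alpha)$ in distortion. Divide the channel uses into three groups:

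- On a fraction $1-2\alpha$, use the given law.
- On a fraction $\alpha$, take $U$ uniform, $T=U$ and $U_r$ constant.
- On a fraction $\alpha$, take $U$ uniform, $U_r=U$ and $T$ constant.

The law of large numbers applies to each group. Both sides of (4) and (5) are multiplied by $1-2\alpha$, and each right side gains a positive term. The strict argument therefore applies, and we let $\alpha\to0$.

Now suppose that channel $k$ has capacity zero. Then (4) forces $I(T;U_r)=I(X;Z_c|Y_k)=0$. If $k=r$, the right side of (5) also vanishes. In either case $I(X;Z_k|Y_k)=0$, so receiver $k$ attains $D_k$ from $Y_k$ alone. Omit its decoders and their ratios from the preceding argument. If $k=r$, skip replacement 2 and treat that draw as private randomness. ∎

## 5. Continuous alphabets

The proofs in [1] are given only for discrete alphabets, but the results are applied there to Gaussian models. Our argument extends to these without quantization.

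Let the spaces be standard Borel. Let $p(w|a)$ and $q_k(w|b)$ be jointly measurable densities with respect to a probability measure $\mu$. Let $\sigma^*$ be the supremum of the success probability over measurable codes whose maps take finitely many values. This class is closed under overwriting. A code within $\xi$ of $\sigma^*$ therefore satisfies (2) with $\xi$ added on the right. Integrating over $0<\theta<\Theta$ and against $\mu(dw)$ gives
$$\mathbb P(G)-\sigma^*\le \frac K\lambda+\xi\Theta+\mathbb E\int\big(p(w|A)-\Theta\big)^+\mu(dw).$$
Let $\xi\to0$ and then $\Theta\to\infty$. We obtain $\sigma^*\ge\mathbb P(G)-K/\lambda$, so the lemma holds with an arbitrarily small additional loss.

Now consider the quadratic Gaussian model of [1], which has no external state. Assume strict rate inequalities, $\mathbb EU^2<P$, and jointly Gaussian auxiliaries for which the single-letter conditional laws in our ratios have densities. The logarithmic terms have finite variance, so the arguments of Sections 3 and 4 apply. For $\mu$, use the product of the auxiliaries' marginal laws. For the component $\tilde Z^n$, use instead the uniform law on the finitely many values of $Z_c^n$ output by the maps of step 1.

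To handle power and unbounded distortion, fix $C>\max_k\mathbb E\,g_k^2$. Add to the good event the conditions that $\|U^m\|^2\le mP$ and that each intended reconstruction has squared norm at most $nC$. In the final code, replace any input or reconstruction that violates its bound by zero. This changes nothing on the success event. The failure event $F$ contributes at most
$$\mathbb E\big[(2\|X^n\|^2/n+2C)\,\mathbf 1_F\big]$$
to the distortion, and this tends to zero by the Cauchy–Schwarz inequality.

## References

[1] J. Nayak, E. Tuncel and D. Gündüz, "Wyner–Ziv coding over broadcast channels: Digital schemes," *IEEE Trans. Inf. Theory* 56 (2010); arXiv:0911.4167.

[2] E. Tuncel, "Slepian–Wolf coding over broadcast channels," *IEEE Trans. Inf. Theory* 52 (2006).

[3] P. Minero, S. H. Lim and Y.-H. Kim, "A unified approach to hybrid coding," *IEEE Trans. Inf. Theory* 61 (2015).

[4] S.-H. Lee and S.-Y. Chung, "A unified approach for network information theory," arXiv:1401.6023.

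[5] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory* 67 (2021); arXiv:1812.03616.

[6] Y. Liu and C. T. Li, "One-shot coding over general noisy networks," arXiv:2402.06021.

[7] S. Watanabe, "Tight exponential strong converses for lossy source coding with side-information and distributed function computation," arXiv:2504.16380, Appendix.

[8] J. Rowan, B. Phan and A. Khisti, "One-shot broadcast joint source-channel coding with codebook diversity," arXiv:2601.10648.

[9] A. Feinstein, "A new basic theorem of information theory," *IRE Trans. Inf. Theory* 4 (1954).

[10] S. Barman and O. Fawzi, "Algorithmic aspects of optimal channel coding," arXiv:1508.04095.

[11] J. Kleinberg and É. Tardos, "Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields," *J. ACM* 49 (2002).

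[12] Y. Boykov, O. Veksler and R. Zabih, "Fast approximate energy minimization via graph cuts," *IEEE Trans. Pattern Anal. Mach. Intell.* 23 (2001).

[13] M. P. Kumar, "Rounding-based moves for metric labeling," *Advances in Neural Information Processing Systems* (2014).
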